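\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Formal oscillatory integrals at arbitrary critical points]
{Formal oscillatory integrals\\ at arbitrary critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

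\begin{abstract}
We characterize the formal distributions supported at a point that are formal oscillatory integrals, allowing the critical point of the phase to be degenerate or non-isolated. We introduce oscillatory distributions of rank $\mu$ and prove that the nondegenerate ones are exactly the formal oscillatory integrals with Milnor number $\mu$. The case $\mu=1$ is a theorem of Karabegov. We identify the formal oscillatory integrals with auxiliary variables and find the least number of such variables. We extend the criterion to expansions with complex powers and logarithms, and show that every expansion satisfying it is built from integrals over a cycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a real function on $\R^n$ with a critical point $x_0$ of finite Milnor number, and let $\phi(x_0)=0$. For amplitudes $f$ supported close to $x_0$ one has
\begin{equation}\label{E:asymp}
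 \int e^{\frac{i}{\hbar}\phi}f\,dx\sim\sum_{\alpha,j}\hbar^{\alpha}(\log\hbar)^j\Lambda_{\alpha,j}(f),
\end{equation}
where the distributions $\Lambda_{\alpha,j}$ are supported at $x_0$ (see \cite{M}). If the Hessian is invertible, the right side is $\hbar^{n/2}$ times a series
\[
 \Lambda=\Lambda_0+\nu\Lambda_1+\nu^2\Lambda_2+\ldots,\qquad \nu=\hbar/i.
\]
Karabegov and Schlichenmaier axiomatized such series by the rule of integration by parts \cite{KS}, \cite{K1}. They are called formal oscillatory integrals (FOIs).

Th.~Voronov asked how to recognize the FOIs among all formal distributions. For phases with invertible Hessian this was settled by Karabegov \cite[Theorem 7.1]{K2}. A series with $\Lambda_0=\delta$ is such a FOI exactly when it is \emph{oscillatory}, that is,
\begin{equation}\label{E:osc}
 \Lambda=\delta\circ\exp\left(\nu^{-1}X(\nu\p,\nu)\right),\qquad X\in(\xi,\nu)^2\subset\C[[\xi,\nu]],
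\end{equation}
and the Hessian $\beta_\Lambda$ of $X(\xi,0)$ at the origin is nondegenerate.

In this paper we answer Voronov's question with no assumption on the critical point. We prove that a formal distribution with $\Lambda_0\neq0$ is a FOI if and only if, for every $k$, every formal function $f$, and every vector field $v$,
\[
 \Lambda(fg)\equiv0\ (\mathrm{mod}\ \nu^k)\text{ for all }g
 \quad\Longrightarrow\quad
 \Lambda(vf)\equiv0\ (\mathrm{mod}\ \nu^{k-1}).
\]
The $k$-jet of the leading term of the phase is then found from $\Lambda_0,\ldots,\Lambda_{k-1}$ by linear algebra (Theorem \ref{T:main}).

Next we define oscillatory distributions of any finite rank $\mu$, so that (\ref{E:osc}) is the case of rank one. The FOIs with Milnor number $\mu$ are exactly the nondegenerate oscillatory distributions of rank $\mu$ (Theorem \ref{T:rank}). Nondegeneracy involves only the first $\max(\mu,2)$ coefficients of $\Lambda$, and this number is asymptotically optimal. We also characterize the FOIs with auxiliary variables (Theorem \ref{T:aux}). In particular, every distribution (\ref{E:osc}) is of this kind, and the least number of auxiliary variables is the corank of $\beta_\Lambda$.

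Finally, we treat series of the shape (\ref{E:asymp}) with arbitrary complex exponents. We prove that, whatever the phase, the orders of the coefficients of a FOI grow at most linearly (Theorem \ref{T:growth}). This allows us to express every series that passes our test through convergent integrals with a polynomial phase (Theorem \ref{T:cycles}). Thus the test alone forces the exponents to differ by rational numbers and the powers of the logarithm to be less than $n$.

Several ideas used below have known sources. Obtaining a logarithmic derivative by duality from a bound on $\Lambda(vf)$ is familiar from Malliavin calculus and from Voiculescu's conjugate variables \cite{Voi}. Section \ref{S:aux} is modelled on H\"ormander's theory of phase functions \cite{H}, and a representation of (\ref{E:osc}) with $n$ auxiliary variables is contained in Voronov's formula for quantum pullbacks \cite{V}. The growth estimate uses Bj\"ork's homological methods \cite{B1} and the idea of a $b$-function along a submanifold \cite{Ka}. For holomorphic phases, finiteness and monodromy theorems are known from the work of Brieskorn and Malgrange \cite{M} in the isolated case, and of Hamm and of Barlet and Saito \cite{BS} in general. Our phases are arbitrary formal series. As in \cite{K2}, all distributions are supported at one point.

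\section{Division}

This section fixes the notation and proves two division lemmas, one for distributions and one for operators.

Let $M$ be a real manifold of dimension $n\geq1$ with coordinates $\{x^i\}$ centered at $x_0$. Let $\J=\C[[x]]$ be the algebra of jets at $x_0$, let $\m$ be its maximal ideal, and set $R=\J[[\nu]]$. For $f\in R$ we write $\bar f=f|_{\nu=0}$. A distribution supported at $x_0$ of order at most $l$ is a linear form on $\J$ vanishing on $\m^{l+1}$. A \emph{formal distribution} is a series $\Lambda=\sum_{r\geq0}\nu^r\Lambda_r$ of such distributions, with no common bound on their orders. It is a $\C[[\nu]]$-linear map $R\to\C[[\nu]]$. We identify functions with multiplication operators, so that $(\Lambda\circ f)(g)=\Lambda(fg)$.

\begin{lemma}\label{L:dual}
Let $\Lambda^a,\Theta^a$, $1\leq a\leq m$, be formal distributions and let $k\geq1$. The following are equivalent, all congruences being modulo $\nu^k$.
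\begin{enumerate}
\item[(i)] There is $g\in R$ such that $\Theta^a\equiv\Lambda^a\circ g$ for all $a$.
\item[(ii)] If $f_a\in R$ and $\sum_a\Lambda^a\circ f_a\equiv0$, then $\sum_a\Theta^a(f_a)\equiv0$.
\end{enumerate}
If they hold for every $k$, there is $g\in R$ with $\Theta^a=\Lambda^a\circ g$ for all $a$.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Choose a strictly increasing sequence $N_k$ such that all the given distributions vanish on $\m^{N_k}$ modulo $\nu^k$. Taking the coefficient of $\nu^{k-1}$ in the values of $\Lambda^a$ and $\Theta^a$ gives linear forms $\lambda^a$ and $\theta^a$ on the finite-dimensional algebra $Q_k=R/(\nu^k,\m^{N_k})$. Consider the pairing
\[
 Q_k\times Q_k^m\to\C,\qquad (g,(f_a))\mapsto\sum_a\lambda^a(gf_a).
\]
Since $g$ can be multiplied by powers of $\nu$, its right kernel consists of the tuples with $\sum\Lambda^a\circ f_a\equiv0$. By (ii), the form $\sum\theta^a(f_a)$ vanishes on this kernel. Hence there is $g$ with $\theta^a(f)=\lambda^a(gf)$ for all $a$ and $f$. Replacing $f$ by $\nu^jf$, we get (i).

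The solutions of (i) form nonempty affine subspaces of the spaces $Q_k$, and these make up an inverse system. Their images in any fixed $Q_k$ stabilize, so the inverse limit is a nonempty subset of $\varprojlim Q_k=R$.
\end{proof}

Let $\D$ be the algebra of differential operators with coefficients in $\J$. An operator $A=\sum\nu^rA_r\in\D[[\nu]]$ is \emph{natural} if each $A_r$ has order at most $r$. Equivalently, $A=\sum_\alpha a_\alpha(\nu\p)^\alpha$ with arbitrary $a_\alpha\in R$. These operators form a $\nu$-adically complete algebra $\N$. The principal symbol
\[
 \sigma(A)=\sum_\alpha\bar a_\alpha\xi^\alpha
\]
is a homomorphism from $\N$ onto $\C[[x,\xi]]$ with kernel $\nu\N$. We have $\sigma(A)(x,0)=A_0$, and $\sigma(\nu^{-1}[A,B])$ is the Poisson bracket of $\sigma(A)$ and $\sigma(B)$. The natural operators with $\Lambda\circ A=0$ form a right ideal $\Ann\Lambda$. If $\Lambda_0\neq0$, their symbols vanish at the origin, because $\Lambda_0\circ A_0=0$.

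\begin{lemma}\label{L:div}
Let $P_1,\ldots,P_n\in\N$ be such that $\sigma(P_i)(0)=0$ and the matrix $(\p\sigma(P_i)/\p\xi_j)(0)$ is invertible. Then every $A\in\N$ can be written as $\sum P_iA^i+f$ with $A^i\in\N$ and $f\in R$.
\end{lemma}

\begin{proof}
The series $x^i,\sigma(P_i)$ form a system of formal coordinates. Thus $\sigma(A)$ is congruent to a series in $x$ modulo the $\sigma(P_i)$. This gives the required representation up to a remainder $\nu A'$ with $A'\in\N$. Repeat with $A'$ and pass to the limit.
\end{proof}

\section{Formal oscillatory integrals with arbitrary phases}

Let $\varphi=\nu^{-1}\varphi_{-1}+\varphi_0+\ldots$ be a formal function and $\rho=\rho_0+\nu\rho_1+\ldots$ a formal density, both complex-valued. We require only that $\varphi_{-1}(x_0)=0$ and $\rho_0(x_0)\neq0$, and we keep the axiom of \cite{K2}.

\begin{definition}
A formal distribution $\Lambda$ with $\Lambda_0\neq0$ is a FOI associated with $(\varphi,\rho)$ if $\Lambda(vf+(v\varphi+\mathrm{div}_\rho v)f)=0$ for all functions $f$ and vector fields $v$.
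\end{definition}

Write $\rho=e^u dx$. We call the jet $\Phi\in R$ of $\nu(\varphi+u)$ the \emph{phase jet} and set $S=\bar\Phi$. By Borel's lemma, every $\Phi\in R$ with $S(0)=0$ is a phase jet. The axiom is equivalent to the equations
\begin{equation}\label{E:SD}
 \Lambda\circ(\nu\p_i+\p_i\Phi)=0,\qquad 1\leq i\leq n.
\end{equation}
They show that $\Lambda_0$ vanishes on the ideal $(\p S)=(\p_1S,\ldots,\p_nS)$, so $x_0$ is a critical point of $S$. Its \emph{Milnor number} is $\dim\J/(\p S)\leq\infty$. The setting of \cite{KS}, \cite{K1}, and \cite{K2} is that of Milnor number one.

\begin{definition}
A formal distribution $\Lambda$ satisfies condition $(B_k)$ if $\Lambda(vf)\equiv0\pmod{\nu^{k-1}}$ for every vector field $v$ and every $f\in R$ such that $\Lambda\circ f\equiv0\pmod{\nu^k}$.
\end{definition}

This condition is coordinate-free. It is a statement of finite-dimensional linear algebra about $\Lambda_0,\ldots,\Lambda_{k-1}$.

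\begin{theorem}\label{T:main}
A formal distribution $\Lambda$ with $\Lambda_0\neq0$ is a FOI if and only if it satisfies $(B_k)$ for all $k\geq1$. In that case its phase jet is unique up to an additive formal constant, and $\Lambda_0,\ldots,\Lambda_{k-1}$ determine the $k$-jet of $S$.
\end{theorem}

{\it Example.} On $\R^3$ set
\begin{equation}\label{E:T}
 T(x^ay^bz^c)=\begin{cases}a!\,\nu^a&\text{if }a=b=c,\\0&\text{otherwise.}\end{cases}
\end{equation}
Checking (\ref{E:SD}) on monomials shows that $T$ is a FOI with $\Phi=-xyz$. Its critical point is not isolated.

The proof of the theorem rests on the following lemma.

\begin{lemma}\label{L:Bk}
Let $\Lambda_0\neq0$.
\begin{enumerate}
\item[(i)] Condition $(B_k)$ holds if and only if there are $g_i\in R$ such that
\begin{equation}\label{E:gk}
 \Lambda\circ D_i\equiv0\pmod{\nu^k},\qquad D_i:=\nu\p_i+g_i,\quad 1\leq i\leq n.
\end{equation}
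\item[(ii)] In that case $\bar g_i\in\m$, and $\Lambda\circ f\equiv0\pmod{\nu^k}$ implies $\bar f\in\m^k$.
\item[(iii)] If $\Lambda\circ D_i=0$ for all $i$, then $\Lambda\circ f=0$ implies $f=0$, and $g_i=\p_i\Phi$ for a phase jet $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_l$ be the ideal of those $f\in R$ for which $\Lambda\circ f\equiv0\pmod{\nu^l}$. Since $vf=\sum\p_i(v^if)-\sum(\p_iv^i)f$, it suffices to test $(B_k)$ on the fields $\p_i$. So (i) is Lemma \ref{L:dual} with $m=1$ and $\Theta=-\Lambda\circ\nu\p_i$.

If $f\in I_1$, then $\bar f$ annihilates $\Lambda_0\neq0$, so $\bar f\in\m$. This applies to $g_i$. For $f\in I_l$ with $1\leq l\leq k$ we have
\[
 \nu\Lambda\circ(\p_if)=\Lambda\circ D_i\circ f-\Lambda\circ f\circ D_i\equiv0\pmod{\nu^l},
\]
so $\p_if\in I_{l-1}$. Thus all derivatives of order less than $k$ of an element of $I_k$ lie in $I_1$, which proves (ii).

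Under the assumption of (iii), $\Lambda\circ f=0$ gives $\bar f\in\bigcap\m^k=0$. Dividing $f$ by $\nu$ and repeating, we get $f=0$. Now $\Lambda$ is annihilated by the function $[D_i,D_j]=\nu(\p_ig_j-\p_jg_i)$. Hence the form $\sum g_idx^i$ is closed, and therefore exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A FOI satisfies (\ref{E:gk}) with $g_i=\p_i\Phi$. Conversely, if all $(B_k)$ hold, the last assertion of Lemma \ref{L:dual} provides $g_i$ with $\Lambda\circ D_i=0$. By Lemma \ref{L:Bk}(iii), the $g_i$ are unique and are the derivatives of a phase jet. Finally, by Lemma \ref{L:Bk}(ii), any solution of the finite linear system (\ref{E:gk}) satisfies $\bar g_i\equiv\p_iS\pmod{\m^k}$.
\end{proof}

We record three facts for later use. Let $\V_\Phi$ be the $\C[[\nu]]$-module of all formal distributions satisfying (\ref{E:SD}), and set
\[
 \nabla_\Phi\Lambda=\p_\nu\Lambda-\Lambda\circ\p_\nu(\Phi/\nu).
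\]
For $h\in\m$ we define
\[
 \Lambda\circ e^{h/\nu}=\sum_{j\geq0}\frac{1}{j!\,\nu^j}\Lambda\circ h^j
\]
whenever the terms tend to zero $\nu$-adically. The sum is a Laurent series in $\nu$.

\begin{lemma}\label{L:V}
\begin{enumerate}
\item[(i)] If the space $\{\Lambda_0\mid\Lambda\in\V_\Phi\}$ has finite dimension $l$, then $\V_\Phi$ is free of rank $l$. This dimension is at most the Milnor number.
\item[(ii)] The operator $\nu^2\nabla_\Phi$ preserves $\V_\Phi$.
\item[(iii)] Composition with $e^u$, $u\in R$, carries solutions of (\ref{E:SD}) for $\Phi$ to solutions for $\Phi+\nu u$. Composition with $e^{h/\nu}$, when defined, carries them to solutions for $\Phi+h$. Both operations intertwine the corresponding operators $\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu\Lambda\in\V_\Phi$, then $\Lambda\in\V_\Phi$. So lifts of a basis of the space in (i) form a basis of $\V_\Phi$. That space annihilates $(\p S)$, which gives the bound. For (ii), put $\psi=\Phi/\nu$. The compositions of $\p_\nu\Lambda$ and of $\Lambda\circ\p_\nu\psi$ with $\p_i+\p_i\psi$ both equal $-\Lambda\circ\p_i\p_\nu\psi$. Statement (iii) is the Leibniz rule, applied term by term.
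\end{proof}

\section{Oscillatory distributions of finite rank}

In this section $\Lambda_0\neq0$. We identify $\Cc=\C[[\xi,\nu]]$ with the algebra of natural operators with constant coefficients by setting $\xi_i=\nu\p_i$.

\begin{definition}
The distribution $\Lambda$ is oscillatory of rank $\mu<\infty$ if there are $e_1,\ldots,e_\mu\in\J$ such that for every $f\in\J$
\begin{equation}\label{E:rank}
 \Lambda\circ f=\sum_{a}\Lambda\circ e_a\circ C_a\quad\text{with some }C_a\in\Cc,
\end{equation}
and $\mu$ is the least number with this property. If there is no such number, the rank is infinite.
\end{definition}

Consider the following coordinate-free ideals of $\J$:
\begin{align*}
 J(\Lambda)&=\{A_0\mid A\in\Ann\Lambda\},\\
 J_k(\Lambda)&=\m^k+\{A_0\mid A\in\N,\ \Lambda\circ A\equiv0\ (\mathrm{mod}\ \nu^k)\}.
\end{align*}
Clearly $J(\Lambda)\subset J_k(\Lambda)\subset\m$.

\begin{definition}
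An oscillatory distribution $\Lambda$ of rank $\mu$ is nondegenerate if, for $k=\max(\mu,2)$, it satisfies $(B_k)$ and $\dim\J/J_k(\Lambda)\geq\mu$.
\end{definition}

Once the rank is given, this condition involves only $\Lambda_0,\ldots,\Lambda_{k-1}$.

\begin{theorem}\label{T:rank}
A formal distribution with $\Lambda_0\neq0$ is a FOI with Milnor number $\mu<\infty$ if and only if it is a nondegenerate oscillatory distribution of rank $\mu$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{L:rank}
The jets $e_a$ have property (\ref{E:rank}) if and only if they span $\J/J(\Lambda)$. Thus the rank of $\Lambda$ equals $\dim\J/J(\Lambda)$ and does not depend on the coordinates.
\end{lemma}

\begin{proof}
Equality (\ref{E:rank}) gives $f-\sum C_a(0)e_a\in J(\Lambda)$. Conversely, if the $e_a$ span $\J/J(\Lambda)$, every $A\in\N$ can be written as
\[
 A=P+\sum_a c_ae_a+A'\nu+\sum_iA^i\circ\nu\p_i
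\]
with $P\in\Ann\Lambda$, $c_a\in\C$, and $A',A^i\in\N$. Apply this to $A'$ and $A^i$, and iterate. After $k$ steps the remainder is divisible by $\nu^k$ in $\D[[\nu]]$. The coefficients of the $e_a$ converge in $\Cc$, and (\ref{E:rank}) follows.
\end{proof}

\begin{lemma}\label{L:ann}
\begin{enumerate}
\item[(i)] If (\ref{E:gk}) holds, then $J_k(\Lambda)=(\bar g_1,\ldots,\bar g_n)+\m^k$.
\item[(ii)] If $\Lambda$ is a FOI, then $\Ann\Lambda=\sum(\nu\p_i+\p_i\Phi)\N$ and $J(\Lambda)=(\p S)$.
\item[(iii)] If $\Ann\Lambda$ contains $P_1,\ldots,P_n$ with $(\p\sigma(P_i)/\p\xi_j)(0)$ invertible, then $\Lambda$ is a FOI.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:div}, any $A\in\N$ equals $\sum D_iA^i+f$ with $f\in R$. If $\Lambda\circ A\equiv0\pmod{\nu^k}$, the same holds for $\Lambda\circ f$. Then $\bar f\in\m^k$ by Lemma \ref{L:Bk}(ii), which gives (i). If $\Lambda\circ D_i=0$ and $\Lambda\circ A=0$, then $f=0$ by Lemma \ref{L:Bk}(iii), which gives (ii). For (iii), divide $\nu\p_j$ by the $P_i$. We obtain operators $\nu\p_j+g_j\in\Ann\Lambda$, and Lemma \ref{L:Bk}(iii) applies.
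\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rank}]
Set $k=\max(\mu,2)$. A FOI with Milnor number $\mu$ has rank $\mu$ by Lemmas \ref{L:rank} and \ref{L:ann}(ii). It satisfies $(B_k)$, and $J_k(\Lambda)=(\p S)$ because an ideal of codimension $\mu$ contains $\m^\mu$. So it is nondegenerate.

Let $\Lambda$ be nondegenerate of rank $\mu$, and choose $D_i$ as in (\ref{E:gk}). Comparing codimensions, we get $J(\Lambda)=J_k(\Lambda)$. So there are $P_i\in\Ann\Lambda$ whose $\nu^0$-coefficients are $\bar g_i$. Then
\[
 P_i-D_i=\nu(v_i+h_i)+O(\nu^2),
\]
where $v_i$ is a vector field and $h_i$ a function. Since $k\geq2$, it follows that $\Lambda_0\circ(v_i+h_i)=0$. Write $\Lambda_0=\delta\circ p(\p)$ with a polynomial $p$ of degree $l$. The part of order $l+1$ of $\Lambda_0\circ(v_i+h_i)$ is given by the product of the leading form of $p$ and the linear form $v_i(0)$. Therefore $v_i(0)=0$, and $(\p\sigma(P_i)/\p\xi_j)(0)$ is the identity matrix. By Lemma \ref{L:ann}, $\Lambda$ is a FOI with Milnor number $\dim\J/J(\Lambda)=\mu$.
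\end{proof}

Let us check that the case $\mu=1$ is Karabegov's theorem. Rank one means $J(\Lambda)=\m$, so we may normalize $\Lambda_0=\delta$. The distribution $\Lambda$ is determined by
\[
 \hat\Lambda=\Lambda(e^{x\cdot\xi/\nu})\in\C((\nu))[[\xi]].
\]
Property (\ref{E:rank}) with $e_1=1$ gives $\nu\,\p\hat\Lambda/\p\xi_i=C^i\hat\Lambda$, where $C^i\in\Cc$ and $C^i(0)=0$. Since $\hat\Lambda(0)=1+O(\nu)$, the series $X=\nu\log\hat\Lambda$ lies in $(\xi,\nu)^2$, and (\ref{E:osc}) holds. Conversely, the distribution (\ref{E:osc}) is annihilated by
\begin{equation}\label{E:annosc}
 x^i-\frac{\p X}{\p\xi_i}(\nu\p,\nu),\qquad 1\leq i\leq n,
\end{equation}
so it has rank one. It satisfies $\Lambda_1(gf)=\beta_\Lambda(dg(0),df(0))$ for $f,g\in\m$. Hence the system (\ref{E:gk}) with $k=2$ reduces to $\beta_\Lambda(d\bar g_i(0),df(0))=-\p_if(0)$, which is solvable exactly when $\beta_\Lambda$ is nondegenerate. Lastly, for $\mu=1$ a FOI is determined by its phase up to a formal constant factor \cite{K1}. So it becomes strongly associated in the sense of \cite{K2} after a formal constant is added to $\varphi$.

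The number of coefficients used in the nondegeneracy condition is asymptotically optimal.

\begin{proposition}
For infinitely many $\mu$ there are two oscillatory distributions of rank $\mu$ on $\R^3$, exactly one of which is a FOI, that agree modulo $\nu^k$ for some $k\geq\mu-4\sqrt\mu-12$.
\end{proposition}

\begin{proof}
Fix $q\geq4$. For $p\geq q^2$ and $T$ as in (\ref{E:T}), set
\[
 T^{(p)}=T\circ e^{(x^p+y^q+z^q)/\nu}.
\]
The term $\nu^{-i-j-l}T\circ x^{pi}y^{qj}z^{ql}$ has $\nu$-order at least
\[
 \max(pi,qj,ql)\,(1-1/p-2/q).
\]
So the series converges, its leading coefficient is $\delta$, and all $T^{(p)}$ agree modulo $\nu^k$ with $k=q^2-2q-1$. By Lemma \ref{L:V}, $T^{(p)}$ is a FOI with phase jet $x^p+y^q+z^q-xyz$. This is the singularity $T_{p,q,q}$, whose Milnor number is $p+2q-1$ \cite{AGV}.

Let $S$ be this phase for $p=q^2$ and let $s=q^2+2q-1$ be its Milnor number. Set $D_i=\nu\p_i+\p_iS$ and $\Lambda=T^{(q^2)}+\nu^s\delta$. For $h\in\m^2$ the operators $D_i\circ h$ annihilate $\Lambda$. Together with Lemma \ref{L:ann}(i) this gives
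\[
 \m^2(\p S)\subset J(\Lambda)\subset J_s(\Lambda)=(\p S).
\]
Thus the rank $\mu$ of $\Lambda$ satisfies $s\leq\mu\leq s+12$. If $\Lambda$ were a FOI, then $\Lambda\circ D_1=\nu^{s+1}\delta\circ\p_x$ would equal $\Lambda\circ g$ for a nonzero $g\in R$. Then $\Lambda\circ gy=0$, contrary to Lemma \ref{L:Bk}(iii). The FOI $T^{(\mu-2q+1)}$ also has rank $\mu$ and agrees with $\Lambda$ modulo $\nu^k$, where $k=s-4q\geq\mu-12-4\sqrt\mu$.
\end{proof}

\section{Auxiliary variables}\label{S:aux}

\begin{definition}
A formal distribution $\Lambda$ on $M$ is a FOI with $m$ auxiliary variables if $\Lambda(f)=\tilde\Lambda(f\otimes1)$, where $\tilde\Lambda$ is a FOI on $M\times\R^m$ at $(x_0,0)$ whose phase jet $\tilde\Phi=\tilde S(x,\theta)+O(\nu)$ satisfies H\"ormander's condition: the differentials of the $m$ functions $\p\tilde S/\p\theta^a$ are linearly independent at the origin.
\end{definition}

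The condition is automatic when $\tilde S$ has an invertible Hessian.

For $\Lambda_0\neq0$, let $K_\Lambda$ be the space of linear parts $\alpha\cdot x+w\cdot\xi$ of the symbols of elements of $\Ann\Lambda$. We write its elements as pairs $(\alpha,w)$. If $A,B\in\Ann\Lambda$, then $\nu^{-1}[A,B]\in\Ann\Lambda$. Hence $K_\Lambda$ is isotropic for the form $\alpha\cdot w'-\alpha'\cdot w$, and $\dim K_\Lambda\leq n$. Let $\kappa(\Lambda)$ be the dimension of the subspace of $K_\Lambda$ on which $w=0$. For $E\subset\{1,\ldots,n\}$ set
\[
 G_E=\exp\Big(\frac\nu2\sum_{i\in E}\p_i^2\Big).
\]

\begin{theorem}\label{T:aux}
For a formal distribution $\Lambda$ and an integer $m\geq0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda$ is a FOI with $m$ auxiliary variables.
\item[(b)] $\Lambda_0\neq0$, $\dim K_\Lambda=n$, and $\kappa(\Lambda)\leq m$.
\item[(c)] $\Lambda\circ G_E$ is a FOI for some $E$ with $|E|\leq m$.
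\end{enumerate}
In every representation (a), the Milnor number of $\tilde S$ equals the rank of $\Lambda$.
\end{theorem}

Note that (c) can be tested by Theorem \ref{T:main}.

\begin{proof}
Assume (a). For $b\in\C[[x,\theta,\nu]]$ let $[b]$ be the formal distribution $f\mapsto\tilde\Lambda(bf)$ on $M$. Set $\tilde D_i=\nu\p_{x^i}+\p_{x^i}\tilde\Phi$ and $\tilde D'_a=\nu\p_{\theta^a}+\p_{\theta^a}\tilde\Phi$. By (\ref{E:SD}),
\[
 [\tilde D'_ab]=0,\qquad [b]\circ\nu\p_i=-[\tilde D_ib].
\]
So for $A=\sum a_\alpha(\nu\p)^\alpha\in\N$ we have $\Lambda\circ A=[A^\dagger]$, where $A^\dagger=\sum(-\tilde D)^\alpha a_\alpha$. This series converges, since $\tilde D_i$ raises the order of vanishing when $x,\theta$ have weight one and $\nu$ has weight two. At $\nu=0$ it equals $\sigma(A)(x,-\p_x\tilde S)$.

By H\"ormander's condition, $\mathcal O=\C[[x,\theta]]/(\p_\theta\tilde S)$ is a power series ring in $n$ variables. The same condition says that no nonzero tangent vector is annihilated by the differentials of $x$, $\p_x\tilde S$, and $\p_\theta\tilde S$. Hence the homomorphism
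\[
 \iota:\C[[x,\xi]]\to\mathcal O,\qquad x\mapsto x,\quad\xi\mapsto-\p_x\tilde S,
\]
is onto. If $\iota\sigma(A)$ is the class of $\bar b$, then $b=A^\dagger+\sum\tilde D'_ab^a+\nu b'$ for some $b^a,b'$, so $[b]=\Lambda\circ A+\nu[b']$. Iterating, we see that $[b]=\Lambda\circ A$ for some $A\in\N$ whose symbol is any prescribed preimage of the class of $\bar b$.

In particular $\tilde\Lambda(b)=\Lambda(A1)$, so $\Lambda_0\neq0$. Taking $b=0$, we get $\ker\iota\subset\sigma(\Ann\Lambda)$. The linear parts of the elements of $\ker\iota$ form an $n$-dimensional space, which must be all of $K_\Lambda$. A form $\alpha\cdot x$ in this space is a combination of the $m$ differentials of $\p_{\theta^a}\tilde S$. Thus (b) holds.

Assume (b). The projection $W$ of $K_\Lambda$ to the second component has dimension $n-\kappa(\Lambda)$. Choose $E$ such that $\C^n=W\oplus\C^E$, and let $\pi$ be the coordinate projection onto $\C^E$. Then $|E|=\kappa(\Lambda)\leq m$. The map $A\mapsto G_E^{-1}AG_E$ is an automorphism of $\N$. It takes $\Ann\Lambda$ to $\Ann(\Lambda\circ G_E)$ and acts on symbols by the substitution $x\mapsto x-\pi\xi$. It therefore takes $(\alpha,w)$ to $(\alpha,w-\pi\alpha)$. Suppose that $(\alpha,w)\in K_\Lambda$ and $w=\pi\alpha$. Then $w\in W\cap\C^E=0$. So $\alpha$ annihilates $\C^E$, and by isotropy it annihilates $W$. Hence $\alpha=0$. The map $(\alpha,w)\mapsto w-\pi\alpha$ is thus a bijection from $K_\Lambda$ to $\C^n$, and (c) follows from Lemma \ref{L:ann}(iii).

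Assume (c), and let $\Phi$ be the phase jet of $\Lambda'=\Lambda\circ G_E$. Let $\ell:\R^m\to\R^n$ send the first $|E|$ basis vectors to the basis vectors indexed by $E$, and the others to zero. The distribution $\gamma=\delta\circ\exp(-\frac\nu2\sum\p_{\theta^a}^2)$ is a FOI with phase jet $\theta\cdot\theta/2$. Therefore
\[
 \tilde\Lambda(b)=(\Lambda'\otimes\gamma)\big(b(y+\ell\theta,\theta)\big)
\]
is a FOI with phase jet $\Phi(x-\ell\theta)+\theta\cdot\theta/2$. H\"ormander's condition holds because $\p_{\theta^a}\tilde S-\theta^a$ is a function of $y=x-\ell\theta$. Since $\tilde\Lambda(f\otimes1)=\Lambda'(G_E^{-1}f)=\Lambda(f)$, we get (a).

Finally, consider any representation (a). By (c) and Lemma \ref{L:ann}(ii), $\C[[x,\xi]]/\sigma(\Ann\Lambda)$ is a power series ring in $n$ variables. It is a quotient of $\mathcal O$, so $\sigma(\Ann\Lambda)=\ker\iota$. Setting $\xi=0$ gives $\J/J(\Lambda)\cong\C[[x,\theta]]/(\p_x\tilde S,\p_\theta\tilde S)$.
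\end{proof}

For the distribution (\ref{E:osc}), the operators (\ref{E:annosc}) show that $K_\Lambda=\{(\alpha,-\beta_\Lambda\alpha)\}$. So the oscillatory distributions of \cite{K2}, degenerate or not, are exactly the FOIs with auxiliary variables for which $\Lambda_0=\delta$ and $\tilde S$ has an invertible Hessian. The least number of auxiliary variables is $n-\operatorname{rank}\beta_\Lambda$.

One might expect that every oscillatory distribution of finite rank is likewise the image of a FOI with finite Milnor number. This fails in rank two, even if H\"ormander's condition is dropped and arbitrary maps are allowed.

\begin{proposition}
Define a formal distribution on $\R$ by
\[
 \Lambda(x^j)=\nu^{j/2}\int_\R u^j|u|^\nu e^{-u^2/2}\,du,
\]
where the integral, which vanishes for odd $j$, is expanded in powers of $\nu$. Then $\Lambda$ is oscillatory of rank two. It is not of the form $f\mapsto\tilde\Lambda(f\circ F)$ for any smooth map $F$ and any FOI $\tilde\Lambda$ with finite Milnor number.
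\end{proposition}

\begin{proof}
Suppose it is of this form. Let $\Phi(y,\nu)$ be the phase jet of $\tilde\Lambda$. Let $\M$ be the $\Cc$-module spanned by the series $\Theta(e^{\xi F/\nu}b)$ with $\Theta\in\V_\Phi$ and $b\in\C[[y,\xi,\nu]]$. Such a series vanishes if $b$ is in the image of an operator $\nu\p_i+\p_i\Phi+\xi\p_iF$. By successive approximation in $(\xi,\nu)$, every $b$ is congruent modulo these images to a $\Cc$-combination of a fixed basis of the Milnor algebra. With Lemma \ref{L:V}(i), this shows that $\M$ is finitely generated. It is stable under $\nu\p_\xi$ and, by Lemma \ref{L:V}(ii), under $\nu^2\p_\nu$. Put $\tau=\p_\nu+\frac{\xi}{2\nu}\p_\xi$. All the series $\tau^j\hat\Lambda$ lie in $\M[\nu^{-1}]$, so they are linearly dependent over $\Cc$.

Substitute $\xi=s\sqrt\nu$. Then $\Cc$ embeds in $\C[s][[\sqrt\nu]]$, the operator $\tau$ becomes $\p_\nu$ at fixed $s$, and
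\[
 \tau^j\hat\Lambda=U_j(s)+O(\nu),\qquad U_j(s)=\int_\R e^{su-u^2/2}(\log|u|)^j\,du.
\]
The lowest power of $\sqrt\nu$ in a linear dependence gives a nontrivial relation $\sum p_j(s)U_j(s)=0$ between entire functions, with polynomial coefficients $p_j$. This is impossible, since $U_j(s)\sim\sqrt{2\pi}\,e^{s^2/2}(\log s)^j$ as $s\to+\infty$.

Integration by parts gives $\Lambda\circ(x^2-\nu x\p-\nu-\nu^2)=0$, so the rank is at most two. Rank one is excluded by what we have just proved and Theorem \ref{T:aux}.
\end{proof}

\section{The orders of the coefficients}

\begin{theorem}\label{T:growth}
For every phase jet $\Phi$ there are integers $d,q\geq0$ such that, for all $\Lambda\in\V_\Phi$ and all $r$, the order of $\Lambda_r$ is at most $d+qr$. In particular, $\V_\Phi$ is free of finite rank.
\end{theorem}

If the Milnor number is finite, this follows easily from the inclusion $\m^\mu\subset(\p S)$. In general we replace that inclusion by a differential equation, which we find with the help of some facts on filtered rings.

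For a finitely generated right module $\M$ over a Noetherian ring $\A$, the \emph{grade} is
\[
 j_\A(\M)=\inf\{i\mid\Ext^i_\A(\M,\A)\neq0\}.
\]
Suppose that $\A$ has an increasing exhaustive filtration by nonnegative degrees such that $\gr\A$ is a commutative regular Noetherian ring of finite dimension. Then $j_\A(\M)$ is the codimension of the support of $\gr\M$, for any good filtration on $\M$ \cite[Appendix IV, 4.15]{B2}. This support and the multiplicities of its components do not depend on the good filtration, and the multiplicities are additive in short exact sequences \cite[Appendix III]{B2}.

\begin{lemma}\label{L:grade}
Let $\A$ be such a ring and $z\in\A$ a central element which is not a zero divisor. Let $\I$ be a right ideal of $\A_z=\A[z^{-1}]$, and let $\bar\I$ be the image of $\I\cap\A$ in $\bar\A=\A/z\A$. Then $j_{\bar\A}(\bar\A/\bar\I)\geq j_{\A_z}(\A_z/\I)$.
\end{lemma}

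\begin{proof}
Put $\M=\A/(\I\cap\A)$. Then $z$ is injective on $\M$, $\M/z\M=\bar\A/\bar\I$, and $\M_z=\A_z/\I$. We may assume $\M\neq0$. Let $j=j_\A(\M)$. Additivity of multiplicities in
\[
 0\to\M\xrightarrow{\,z\,}\M\to\M/z\M\to0
\]
gives $j_\A(\M/z\M)\geq j+1$. By the long exact sequence, $z$ is injective on the nonzero module $\Ext^j_\A(\M,\A)$. Localizing, we get $j_{\A_z}(\M_z)\leq j$. On the other hand, the Rees isomorphism $\Ext^{i}_{\bar\A}(\M/z\M,\bar\A)\cong\Ext^{i+1}_\A(\M/z\M,\A)$ gives $j_{\bar\A}(\M/z\M)\geq j$.
\end{proof}

For $k\in\Z$ let $\D_k\subset\D$ consist of the operators $\sum a_\alpha\p^\alpha$ with $a_\alpha\in\m^{k+|\alpha|}$, where $\m^l=\J$ for $l\leq0$. These operators map $\m^l$ into $\m^{l+k}$. Let $\vartheta=\sum x^i\p_i$.

\begin{lemma}\label{L:b}
For every $S\in\J$, the right ideal $\I$ of $\D[\nu^{\pm1}]$ generated by the operators $\nu\p_i+\p_iS$ contains an element
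\[
 b(\vartheta)+P+\nu Q,
\]
where $b$ is a nonzero complex polynomial, $P\in\D_1$, and $Q\in\D[\nu]$.
\end{lemma}

\begin{proof}
All rings below are filtered by the order of differential operators. The support of $\gr(\D[\nu^{\pm1}]/\I)$ lies in $\{\xi=0\}$, so this module has grade at least $n$. Apply Lemma \ref{L:grade} to $\A=\D[\nu]$ and $z=\nu$. The image $\I'\subset\D$ of $\I\cap\D[\nu]$ at $\nu=0$ then satisfies $j_\D(\D/\I')\geq n$.

Now take $\A=\bigoplus_{k\in\Z}t^{-k}\D_k\subset\D[t^{\pm1}]$ and $z=t$. The ring $\A$ is a free module with basis $(t\p)^\alpha$ over the Noetherian ring $\mathcal B=\J[t,x/t]$, so $\gr\A$ is a polynomial ring over $\mathcal B$. The ring $\mathcal B$ is regular, because $t$ is not a zero divisor, $\mathcal B/t\mathcal B$ is a polynomial ring over $\C$, and $\mathcal B_t=\J[t^{\pm1}]$. Further, $\A_t=\D[t^{\pm1}]$, and $\bar\A=\bigoplus\D_k/\D_{k+1}$ is the Weyl algebra, graded by $\deg x^i=1$ and $\deg\p_i=-1$.

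The quotient of $\D[t^{\pm1}]$ by $\I'[t^{\pm1}]$ has the same grade as $\D/\I'$. Let $\I''\subset\bar\A$ be the graded right ideal whose component of degree $k$ is the image of $\I'\cap\D_k$. By Lemma \ref{L:grade}, $\bar\A/\I''$ has grade at least $n$. So it is a holonomic module over the Weyl algebra, and its endomorphism algebra is finite-dimensional (see \cite[Chapter 1]{B1}).

For $a\in\bar\A$ of degree $k$ we have $\vartheta a=a(\vartheta+k)$. Hence left multiplication by $\vartheta$ preserves $\I''$ and defines an endomorphism of $\bar\A/\I''$. It is annihilated by a nonzero polynomial $b$, so $b(\vartheta)\in\I''$. This means that $b(\vartheta)+P\in\I'$ for some $P\in\D_1$. The lemma now follows from the definition of $\I'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
Write $\Phi=S+\nu u$. Composition with $e^{\pm u}$ preserves the asserted bounds, so by Lemma \ref{L:V}(iii) we may assume $\Phi=S$. Take $b$, $P$, and $Q=\sum\nu^jQ_j$ from Lemma \ref{L:b}. Let $d\geq0$ be an upper bound for the integer roots of $b$, and $q\geq0$ an upper bound for the orders of the finitely many $Q_j$. For $\Lambda\in\V_S$ we have
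\[
 \Lambda_r\circ(b(\vartheta)+P)=-\sum_{j<r}\Lambda_{r-1-j}\circ Q_j.
\]
Suppose that $\Lambda_r$ has order $l>d$. Choose a homogeneous polynomial $f$ of degree $l$ with $\Lambda_r(f)\neq0$. The left side takes the value $b(l)\Lambda_r(f)\neq0$ on $f$. The right side is zero if $r=0$, and by induction it has order at most $d+q(r-1)+q$ if $r>0$. Hence $r>0$ and $l\leq d+qr$. The last assertion follows from Lemma \ref{L:V}(i).
\end{proof}

As a consequence, every FOI is a perturbation of one with a polynomial phase and an isolated critical point.

\begin{proposition}\label{P:reduce}
Let $\Phi=S+\nu u$ with $S\in\m^2$. There is a polynomial $S'\in\m^2$ with an isolated critical point at $0\in\C^n$ such that, for $h=S-S'$, the map
\[
 \V_\Phi\to\V_{S'},\qquad \Lambda\mapsto\Lambda'=\Lambda\circ e^{-u}\circ e^{-h/\nu},
\]
is defined and intertwines $\nabla_\Phi$ with $\nabla_{S'}$. Moreover, $\Lambda=\Lambda'\circ e^{h/\nu}\circ e^u$.
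\end{proposition}

\begin{proof}
Take $d,q$ from Theorem \ref{T:growth} and set $N=d+2q+2$. Let $S'$ be the sum of $\sum(x^i)^N$ and the terms of $S$ of degree less than $N$. The leading form of $\p_iS'$ is $N(x^i)^{N-1}$, so $S'$ has finitely many critical points in $\C^n$. Also $h\in\m^N$.

Consider the space of formal distributions $\Theta$ such that $\Theta_r$ has order at most $d+qr$ for all $r$. For $j\geq1$ the distribution $\Theta_r\circ h^j$ has order at most $d+qr-Nj$, and it vanishes if $r\leq2j$. So $\nu^{-j}\Theta\circ h^j$ lies in the same space and is divisible by $\nu^j$. Thus the compositions with $e^{\pm h/\nu}$ are mutually inverse operators on this space. It remains to apply Lemma \ref{L:V}(iii).
\end{proof}

\section{Identification of asymptotic expansions}

Let $\mathcal E$ be the ring of finite sums of terms $c(\nu)\nu^\alpha(\log\nu)^j$ with $c\in\C[[\nu]]$, $\alpha\in\C$, and $j\geq0$. It is a domain, and the constants of $\p_\nu$ in its fraction field $\K$ are the complex numbers \cite[Section 3.2]{PS}. An \emph{expansion} is a finite $\mathcal E$-linear combination $L$ of formal distributions. We can write
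\[
 L=\sum_{a=1}^m\varepsilon_a\Lambda^a,\qquad \nu\p_\nu L=\sum_{a=1}^m\varepsilon_a\dot\Lambda^a,
\]
where $\Lambda^a,\dot\Lambda^a$ are formal distributions. Here the $\varepsilon_a$ are the monomials $\nu^\alpha(\log\nu)^j$ with $j$ below some bound and $\alpha$ in a finite set of numbers incongruent modulo $\Z$. They are linearly independent over $\C((\nu))$. Operators, including $e^{h/\nu}$, are composed with $L$ componentwise.

\begin{definition}
An expansion $L$ is strongly associated with a phase jet $\Phi$ if it satisfies (\ref{E:SD}) and $\nabla_\Phi L=0$.
\end{definition}

For $L=\nu^{n/2}\Lambda$ this is the strong association of $\Lambda$ in the sense of \cite{K2}.

We use the following classical facts (see \cite{M} and \cite[Vol.~II, Chapters 10--12]{AGV}). Let $S'$ be a polynomial with $S'(0)=0$ and an isolated critical point of Milnor number $\mu$ at $0\in\C^n$. Let $Y=\{|x|<\epsilon,\ |S'|<\eta\}$ with $0<\eta\ll\epsilon\ll1$. The space
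\[
 H=H_n(Y,\,Y\cap\{\operatorname{Re}S'<0\};\,\C)
\]
has dimension $\mu$. For $\Gamma\in H$ and a holomorphic germ $f$, the integral
\[
 \int_\Gamma e^{S'/\nu}f\,dx
\]
has an asymptotic series $L_\Gamma(f)$ as $\nu\to+0$, which depends only on the class $\Gamma$. Its terms are multiples of $\nu^\alpha(\log\nu)^j$, where $j\leq n-1$ and the $\alpha$ are positive rational numbers with a common denominator depending only on $S'$. If $L_\Gamma(f)=0$ for all $f$, then $\Gamma=0$.

By Stokes' formula, $L_\Gamma$ satisfies (\ref{E:SD}) for $S'$. Since $\m^\mu\subset(\p S')$, integrating by parts $k$ times shows that $L_\Gamma(f)=O(\nu^k)$ for $f\in\m^{k(\mu+1)}$. So each coefficient of $L_\Gamma$ has finite order, and $L_\Gamma$ is an expansion in our sense. Differentiation under the integral sign shows that it is strongly associated with $S'$.

\begin{theorem}\label{T:cycles}
For a nonzero expansion $L$ the following are equivalent.
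\begin{enumerate}
\item[(a)] For all $k\geq1$ and all $f_a\in R$ with $\sum_a\Lambda^a\circ f_a\equiv0\pmod{\nu^k}$,
\[
 \sum_a\Lambda^a(\p_if_a)\equiv\sum_a\dot\Lambda^a(f_a)\equiv0\pmod{\nu^{k-1}},\qquad 1\leq i\leq n.
\]
\item[(b)] For some $c\in\C$, the expansion $\nu^cL$ is strongly associated with a phase jet.
\item[(c)] There are $c\in\C$, a polynomial $S'$ and a class $\Gamma$ as above, $h\in\m$, and $u\in R$ such that $L_\Gamma\circ e^{h/\nu}$ is defined and
\begin{equation}\label{E:cycle}
 \nu^cL=L_\Gamma\circ e^{h/\nu}\circ e^u.
\end{equation}
\end{enumerate}
One can take the same $c$ in (b) and (c). Moreover, every FOI is a $\K$-linear combination of expansions of the form $L_\Gamma\circ e^{h/\nu}\circ e^u$ strongly associated with its phase jet.
\end{theorem}

\begin{proof}
By Lemma \ref{L:dual}, (a) is equivalent to the existence of $g_i,g\in R$ such that
\begin{equation}\label{E:gg}
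 L\circ(\nu\p_i+g_i)=0,\qquad \nu^2\p_\nu L=L\circ g.
\end{equation}
Under (b) this holds with $g_i=\p_i\Phi$ and $g=\nu^2\p_\nu(\Phi/\nu)-c\nu$.

Assume (\ref{E:gg}). Take a nonzero component of $L$, divide it by a power of $\nu$, and apply Lemma \ref{L:Bk}(iii). We find that $g_i=\p_i\Phi$ for a phase jet $\Phi$, and that no nonzero function annihilates $L$. We have
\[
 \nabla_\Phi L=L\circ w,\qquad w=\nu^{-2}g-\p_\nu(\Phi/\nu).
\]
By Lemma \ref{L:V}(ii), $L\circ w$ satisfies (\ref{E:SD}). Hence $L\circ(\p_iw)=0$, and so $w\in\nu^{-2}\C[[\nu]]$. Let $r$ be the least $\nu$-order of the components $\Lambda^a$. All $\dot\Lambda^a$ are divisible by $\nu^r$, so the equations $\nu\dot\Lambda^a=\Lambda^a\circ g$ give $\Lambda^a_r\circ\bar g=0$. Thus $\bar g(0)=0$. As $S(0)=0$, we get $w=-c/\nu+w_+$ with $c\in\C$ and $w_+\in\C[[\nu]]$. Then $\nu^cL$ is strongly associated with $\Phi+\nu\int_0^\nu w_+$. So (a) and (b) are equivalent.

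By Lemma \ref{L:V}(iii), (c) implies (b). Now let $\Phi$ be any phase jet with $\V_\Phi\neq0$, and take $S'$, $h$, $u$ from Proposition \ref{P:reduce}. The $\K$-vector space $\K\otimes\V_{S'}$ has dimension at most the Milnor number $\mu$ of $S'$. The $L_\Gamma$ form a $\mu$-dimensional complex space of its horizontal vectors, that is, vectors annihilated by $\nabla_{S'}$. Horizontal vectors that are independent over the constants are independent over $\K$. So the $L_\Gamma$ span $\K\otimes\V_{S'}$ and exhaust its horizontal vectors. If $\nu^cL$ is strongly associated with $\Phi$, then $\nu^cL\circ e^{-u}\circ e^{-h/\nu}$ is horizontal. It therefore equals some $L_\Gamma$, which gives (\ref{E:cycle}).

For the last assertion, let $\mathcal U\subset\V_{S'}[\nu^{-1}]$ be the image of $\V_\Phi[\nu^{-1}]$. The subspace $\K\otimes\mathcal U$ is stable under $\nabla_{S'}$. Take its reduced echelon basis with respect to a horizontal basis of $\K\otimes\V_{S'}$. The derivative of each echelon vector lies in the subspace and has zero pivot coordinates, so it vanishes. Thus $\K\otimes\mathcal U$ is spanned by some of the $L_\Gamma$. Their components lie in $\mathcal U$, because the $\varepsilon_a$ are independent over $\C((\nu))$. Composing them with $e^{h/\nu}\circ e^u$ gives a horizontal basis of $\K\otimes\V_\Phi$.
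\end{proof}

Formula (\ref{E:cycle}) is an identity of formal series. The polynomial $S'$ plays in it the role that the quadratic part of the phase plays in the stationary phase formula. It follows that an expansion strongly associated with any smooth phase has rational exponents and contains $\log\nu$ to powers at most $n-1$. This holds even if the critical point is not isolated and the Taylor series of the phase diverges.

\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps}, Vols.~I and II, Birkh\"auser, 1985 and 1988.

\bibitem{BS} D. Barlet and M. Saito, Brieskorn modules and Gauss--Manin systems for non-isolated hypersurface singularities, \emph{J. London Math. Soc.} (2) {\bf 76} (2007), 211--224.

\bibitem{B1} J.-E. Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem{B2} J.-E. Bj\"ork, \emph{Analytic $\mathcal D$-modules and applications}, Kluwer, 1993.

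\bibitem{H} L. H\"ormander, Fourier integral operators I, \emph{Acta Math.} {\bf 127} (1971), 79--183.

\bibitem{K1} A. Karabegov, Formal oscillatory integrals and deformation quantization, \emph{Lett. Math. Phys.} {\bf 109} (2019); arXiv:1808.07404.

\bibitem{K2} A. Karabegov, Formal oscillatory distributions, arXiv:2006.01692.

\bibitem{KS} A. Karabegov and M. Schlichenmaier, Identification of Berezin--Toeplitz deformation quantization, \emph{J. Reine Angew. Math.} {\bf 540} (2001), 49--76.

\bibitem{Ka} M. Kashiwara, On the holonomic systems of linear differential equations II, \emph{Invent. Math.} {\bf 49} (1978), 121--135.

\bibitem{M} B. Malgrange, Int\'egrales asymptotiques et monodromie, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 7} (1974), 405--430.

\bibitem{PS} M. van der Put and M.~F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem{Voi} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory V, \emph{Invent. Math.} {\bf 132} (1998), 189--227.

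\bibitem{V} Th. Voronov, Microformal geometry and homotopy algebras, arXiv:1411.6720.

\end{thebibliography}

\end{document}
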